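\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Higher integrability up to the initial time]{A Littlewood--Paley theorem for the parabolic $p$-Laplace system and higher integrability up to the initial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve the parabolic $p$-Laplace system in $\R^n\times(0,\infty)$ with initial datum $f$. Even for bounded continuous $f$, the gradient need not belong to any space $L^{p+\varepsilon}$ up to the initial time. We show that the time integral of $|Du|^p$ does self-improve, and we determine exactly how much. For $p>2n/(n+2)$ and $\max\{1,n(2-p)/p\}<q<\infty$, the $L^q$ norm of $(\int_0^\infty|Du|^pdt)^{1/2}$ is comparable to that of $f$. This extends the Littlewood--Paley inequalities to a degenerate or singular nonlinear flow. At the endpoints we obtain a weak type $(1,1)$ estimate for $p>2n/(n+1)$, and exponential integrability for BMO data. For systems with measurable coefficients the equivalence holds for $2\le q<2+\varepsilon$, which is a version of the Kinnunen--Lewis theorem that reaches the initial time and requires no differentiability of the datum.
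\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $N\ge1$, $1<p<\infty$ and $p'=p/(p-1)$. We study the Cauchy problem
\begin{equation}\label{P}
\begin{cases}
\partial_tu-\operatorname{div}A(x,t,Du)=0,&\text{in }\R^n\times(0,\infty),\\
u(\cdot,0)=f,&\text{in }\R^n,
\end{cases}
\end{equation}
where $f\in L^2(\R^n;\R^N)$ and $A$ is a Carath\'eodory field satisfying, for some $0<\nu\le L$,
\begin{equation}\label{S}
A(x,t,\xi):\xi\ge\nu|\xi|^p,\qquad |A(x,t,\xi)|\le L|\xi|^{p-1}.
\end{equation}
The choice $A=A_p$, with $A_p(\xi)=|\xi|^{p-2}\xi$, gives the parabolic $p$-Laplace system. An \emph{energy solution} of \eqref{P} is a distributional solution such that $u:[0,\infty)\to L^2(\R^n;\R^N)$ is bounded and continuous, $u(\cdot,0)=f$, and $Du\in L^p(\R^n\times(0,\infty))$. For $A=A_p$, such a solution exists for every $f$ by \cite{Br}. Define
\begin{equation*}
\G(x)=\bigg(\int_0^\infty|Du(x,t)|^pdt\bigg)^{1/2}.
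\end{equation*}
Thus $\G(x)^2$ is the total energy dissipated at the point $x$. The basic energy estimate says that $\G\in L^2(\R^n)$. We ask when $\G$ is more integrable than this.

Away from the initial time, higher integrability of the gradient is well understood. Giaquinta and Struwe \cite{GS} treated quadratic growth, and Kinnunen and Lewis \cite{KL} proved that $Du\in L^{p+\varepsilon}_{\rm loc}$ under \eqref{S} for $p>2n/(n+2)$. The corresponding Calder\'on--Zygmund theory is due to Acerbi and Mingione \cite{AM}. Recent work covers the subcritical range \cite{BDGL}, non-divergence data \cite{ABDM}, and the time derivative in the scalar case \cite{KK,KY}. Global versions that include the initial time, such as \cite{Pa,BP}, assume that the initial datum is differentiable in a Sobolev sense.

Li and Zhao \cite{LZ} obtained an explicit gain of integrability for equations with gradient-dependent sources and bounded data, after a positive waiting time. They also showed that the waiting time cannot be removed. For every $p>1$ they constructed a continuous, compactly supported datum for which $|Du|^{p+\varepsilon}$ is not integrable near the initial time for any $\varepsilon>0$. Their argument uses the equation only inside a cube, so it applies to \eqref{P} with $A=A_p$. This leaves the question of whether any self-improvement survives at $t=0$ for rough data.

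The heat equation suggests an answer. There $\G$ is the vertical Littlewood--Paley function of $f$, and $\|\G\|_{L^q}$ is comparable to $\|f\|_{L^q}$ for $1<q<\infty$; see \cite{St}, and \cite{Au,AHM} for linear operators with rough coefficients. The usual proofs rely on kernel bounds, duality and interpolation of the solution operator. These tools are not available for $p\ne2$, where even the spatial scale associated with a given time depends on the solution. We prove that the conclusion nevertheless holds. We know of no earlier estimate of this kind for $p\neq2$.

Set
\begin{equation*}
q_0=\max\Big\{1,\frac{n(2-p)}{p}\Big\}.
\end{equation*}
Then $q_0=1$ for $p\ge2n/(n+1)$, and $q_0<2$ for $p>2n/(n+2)$. Our main result is the following.

\begin{theorem}\label{T1}
Let $p>2n/(n+2)$, and let $u$ be an energy solution of \eqref{P} with $A=A_p$. For every $q_0<q<\infty$ there is $C=C(n,N,p,q)$ such that
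\begin{equation}\label{main}
C^{-1}\|f\|_{L^q(\R^n)}\le\bigg\|\bigg(\int_0^\infty|Du(\cdot,t)|^pdt\bigg)^{1/2}\bigg\|_{L^q(\R^n)}\le C\|f\|_{L^q(\R^n)}.
\end{equation}
In particular, $\G\in L^q(\R^n)$ if and only if $f\in L^q(\R^n)$.
\end{theorem}

\begin{remark}
For $k>1$, the theorem states that $\int_0^\infty|Du|^pdt\in L^k(\R^n)$ exactly when $f\in L^{2k}(\R^n)$. So the spatial exponent can be raised as far as the datum permits. By the example in \cite{LZ}, the exponent $p$ inside the time integral cannot be raised under any Lebesgue condition on $f$.
\end{remark}

For measurable coefficients we obtain the following counterpart of \cite{KL}.

\begin{theorem}\label{T2}
Let $u$ be an energy solution of \eqref{P} under \eqref{S}.

$(i)$ If $p>2n/(n+2)$, there is $\varepsilon=\varepsilon(n,N,p,\nu,L)>0$ such that $\|\G\|_{L^q}\le C\|f\|_{L^q}$ for $2\le q<2+\varepsilon$. When $N=1$, this holds for $q_0<q<2+\varepsilon$.

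$(ii)$ For every $p>1$ and $2\max\{1/p,1/p'\}<q<\infty$, we have $\|f\|_{L^q}\le C\|\G\|_{L^q}$.

\noindent In both cases $C=C(n,N,p,q,\nu,L)$.
\end{theorem}

The endpoints behave as in the linear theory. Write $\av{h}{B}$ for the mean of $h$ over a ball $B$, and let $\|f\|_*=\sup_B\av{|f-\av{f}{B}|^2}{B}^{1/2}$ be the BMO seminorm.

\begin{theorem}\label{T3}
Let $p$ and $u$ be as in Theorem \ref{T1}. There are $c,C>0$, depending only on $n,N,p$, with the following properties.

$(i)$ If $p>2n/(n+1)$, then $|\{\G>s\}|\le Cs^{-1}\|f\|_{L^1}$ for all $s>0$.

$(ii)$ If $0<m=\|f\|_*<\infty$, then every ball $B$ of radius $R$ satisfies
\begin{equation}\label{exp}
\frac1{|B|}\int_B\exp\bigg(\frac{c}{m^2}\int_0^{R^pm^{2-p}}|Du|^pdt\bigg)dx\le2.
\end{equation}
Conversely, if $m>0$ and $\int_B\int_0^{R^pm^{2-p}}|Du|^pdtdx\le m^2|B|$ for every ball $B$ of every radius $R$, then $\|f\|_*\le Cm$.
\end{theorem}

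\begin{remark}
Estimate \eqref{exp} applies to the datum constructed in \cite{LZ}. Proposition \ref{bar} shows that the weak bound in $(i)$ cannot be replaced by a strong one. We do not know whether \eqref{main} holds for $p\le2n/(n+2)$, or for $1<q\le q_0$ when $q_0>1$; only Theorem \ref{T2}$(ii)$ reaches into the subcritical range. Lower-order terms and lateral boundaries are not treated here.
\end{remark}

The proof associates with each point $x$ and each dyadic time $t$ a gradient level $\lambda$, and with it the intrinsic radius $(t\lambda^{p-2})^{1/2}$ of DiBenedetto and Friedman \cite{DF}. We use this radius, in place of time, as the vertical variable of the upper half-space. The key fact is that the dissipated energy, transported in this way, satisfies a Carleson condition controlled by the sharp maximal function of $f$. For the lower bound, we write $f$ as a sum of increments of $u$ over dyadic time intervals, and show that each increment is localized in frequency at the intrinsic scale.

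Several steps adapt known ideas. The argument for $q<2$ follows Stein \cite{St}, and the pointwise bound it needs is of the type proved by DiBenedetto and Herrero \cite{DH1,DH2}. The Carleson embedding is that of \cite{FS2,CMS}. The proof of Lemma \ref{thick} is a standard point-selection argument, and its use in Section \ref{S5} is modelled on Peetre's maximal inequality \cite{Pe}.

Section \ref{S2} collects notation and interior estimates. Section \ref{S3} contains energy estimates that start at $t=0$ and the upper bound for $q\le2$. The upper bound for $q>2$ is proved in Section \ref{S4}, and the lower bound in Section \ref{S5}. Section \ref{S6} treats the endpoints.

\section{Preliminary}\label{S2}

We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on $n,N,p,\nu,L$ and the exponents under consideration. Unless stated otherwise, $p>2n/(n+2)$. Let $M$ be the uncentered Hardy--Littlewood maximal operator. For a ball $B$ and a point $x$, set
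\begin{equation*}
m_B=\sup_{B'\supset B}\av{|f-\av{f}{B'}|^2}{B'}^{1/2},\qquad f^\sharp(x)=\sup_{B\ni x}m_B,
\end{equation*}
where $B'$ ranges over balls. Note that $f^\sharp\le(M|f|^2)^{1/2}$.

The structure \eqref{S}, as well as the choice $A=A_p$, is preserved by
\begin{equation}\label{scale}
u\longmapsto m^{-1}u(x_0+Rx,R^pm^{2-p}t),\qquad R,m>0.
\end{equation}
For $j\in\mathbb Z$, let $t_j=2^j$, $I_j=(t_j,4t_j)$ and $I_j^*=(t_j/2,8t_j)$, and define
\begin{equation*}
e_j(x)=\frac1{t_j}\int_{I_j^*}|Du(x,t)|^pdt,\qquad r_j(\lambda)=(t_j\lambda^{p-2})^{1/2}.
\end{equation*}
Then
\begin{equation}\label{sum}
\sum_jt_je_j=4\G^2.
\end{equation}
Only the ratio $t_{j+1}/t_j=2$ matters, so we keep this notation after rescaling. The choice $R=r_j(\lambda)$, $m=\lambda R$ in \eqref{scale} normalizes both $t_j$ and the gradient level $\lambda$ to $1$. Indices with $e_j\equiv0$ contribute nothing below and are omitted.

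If $\Phi\in C^2(\R^N)$ has bounded Hessian and $\zeta\in C^1_c(\R^n)$, Steklov averaging gives
\begin{equation}\label{test}
\int\Phi(u)\zeta\,dx\Big|_0^\tau+\int_0^\tau\!\!\int A:D\big(\Phi'(u)\zeta\big)dxdt=0.
\end{equation}
We call the system \emph{diagonal} if $N=1$ or $A=A_p$. In that case
\begin{equation}\label{diag}
\Phi''\ge h\,\mathrm{Id},\ h\ge0\quad\Longrightarrow\quad A:D(\Phi'(u))\ge\nu h(u)|Du|^p.
\end{equation}
By compactness of the Sobolev embedding, if $1\le s<\infty$, $1/s>1/p-1/n$ and $\epsilon>0$, then on every ball $B$ of radius $\rho$,
\begin{equation}\label{ehr}
\av{|v|^s}{B}^{p/s}\le\epsilon\rho^p\av{|Dv|^p}{B}+C_\epsilon\av{|v|}{B}^p.
\end{equation}

We use three known interior estimates, stated in normalized form. In each of them $v$ is a local weak solution of a system satisfying \eqref{S}, and $K\ge1$.

\begin{lemma}[\cite{KL}]\label{KLlem}
There is $\gamma=\gamma(n,N,p,\nu,L)>p$ such that
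\[
\int_{1/2}^8\int_{B_2}|Dv|^pdxdt\le K\quad\Longrightarrow\quad\|Dv\|_{L^\gamma(B_1\times(1,4))}\le C(n,N,p,\nu,L,K).
\]
\end{lemma}

\begin{lemma}[\cite{DF}, {\cite[Chapters VIII and IX]{D}}]\label{DFlem}
If $A=A_p$, then $Dv$ is locally H\"older continuous. If moreover $|Dv|\le K$ in $B_1\times(-1,1)$, then the H\"older exponent and norm of $Dv$ in $B_{1/2}\times(-\frac12,\frac12)$ are controlled by $n,N,p,K$.
\end{lemma}

\begin{lemma}[{\cite[Chapters V and VIII]{D}}]\label{Blem}
Let the system be diagonal, and let $r\ge1$ satisfy $n(p-2)+pr>0$. If $\int_0^\tau\int_{B_1}|v|^{\max\{r,p-1\}}dxdt\le K$, then $|v|\le C(n,N,p,\nu,L,r,\tau,K)$ almost everywhere in $B_{1/2}\times(\tau/2,\tau)$.
\end{lemma}

The next lemma shows that a large gradient at one point forces dissipation on a ball of the intrinsic radius.

\begin{lemma}\label{thick}
Let $A=A_p$, $0<\theta\le1$ and $\theta>n(2-p)/(2p)$. If $t\in I_j$ and $\lambda=|Du(y,t)|>0$, then
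\begin{equation}\label{th}
\lambda^{p\theta}\lesssim\av{e_j^\theta}{B_{r_j(\lambda)}(y)}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling, assume $y=0$ and $t_j=\lambda=1$. Put $\omega=2\theta$ if $p\ge2$ and $\omega=p\theta-n(2-p)/2$ if $p<2$. Then $\omega>0$, and we set $a=(n+2\theta)/\omega$. On $\overline B_1\times[\frac12,8]$, define
\[
d(x,s)=\min\{1-|x|,\,s-\tfrac12,\,8-s\}.
\]
Let $d^a|Du|$ attain its maximum at $(x_1,s_1)$, and write $d_1$ and $\mu$ for the values of $d$ and $|Du|$ there. Since $d(0,t)\ge\frac12$ and $d\le1$, we have $d_1^a\mu\ge2^{-a}$ and $\mu\ge2^{-a}$. Set
\[
R=\tfrac12d_1\min\{1,\mu^{(p-2)/2}\},\qquad h=R^2\mu^{2-p}=\tfrac14d_1^2\min\{\mu^{2-p},1\}.
\]
On $B_R(x_1)\times(s_1-h,s_1+h)$ we have $d\ge d_1/2$, and hence $|Du|\le2^a\mu$. After rescaling, Lemma \ref{DFlem} gives $c>0$ such that $|Du|\ge\mu/2$ on $B_{cR}(x_1)\times(s_1-ch,s_1+ch)$. Therefore
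\[
\int_{B_1}e_j^\theta dx\gtrsim R^n(h\mu^p)^\theta\gtrsim d_1^{n+2\theta}\mu^\omega=(d_1^a\mu)^\omega\gtrsim1.\qedhere
\]
\end{proof}

\section{Energy estimates from the initial time}\label{S3}

\begin{lemma}\label{glob}
We have $2\nu\|\G\|_{L^2}^2\le\|f\|_{L^2}^2$. If the system is diagonal, then for every $s>0$,
\begin{equation}\label{trunc}
\iint_{\{|u|\le s\}}|Du|^pdxdt\lesssim\int\min\{|f|^2,s|f|\}dx.
\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{test} with a standard cutoff between $B_R$ and $B_{2R}$. For the first assertion take $\Phi(y)=|y|^2/2$. For the second take $\Phi(y)=s(s^2+|y|^2)^{1/2}-s^2$. This function is convex, satisfies $\Phi(y)\le\min\{|y|^2,s|y|\}$, and has $\Phi''\ge2^{-3/2}\mathrm{Id}$ on $\{|y|\le s\}$, so \eqref{diag} applies.

In both cases $|\Phi'(y)|\le|y|$. The term containing the gradient of the cutoff is thus at most a constant times $\|Du\|_{L^p}^{p-1}X_R^{1/p}$, where, by \eqref{ehr},
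\[
X_R=R^{-p}\int_0^\tau\!\!\int_{B_{2R}}|u|^pdxdt\lesssim\epsilon\|Du\|_{L^p}^p+C_\epsilon\tau R^{n-p-np/2}\sup_t\|u(\cdot,t)\|_{L^2}^p.
\]
The power of $R$ is negative. Let $R\to\infty$, then $\epsilon\to0$, and finally $\tau\to\infty$.
\end{proof}

\begin{lemma}\label{loc}
Let $B$ be a ball of radius $R$, and let $m>0$ satisfy $m\ge m_B$. Then for all $T>0$,
\begin{equation}\label{E}
\int_0^T\!\!\int_B|Du|^pdxdt\lesssim m^2\big(R+(Tm^{p-2})^{1/p}\big)^n.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find $\tau_0>0$ such that \eqref{E} holds for $T=\tau_0R^pm^{2-p}$. Larger values of $T$ are then handled by enlarging $B$, which does not increase $m_B$. By scaling, assume $B=B_1$ and $m=1$.

Let $v=u-\av{f}{B_1}$. Telescoping the means of $f$ over dyadic balls gives $\av{|v(\cdot,0)|^2}{B_\rho}\lesssim\log^2(2\rho)\lesssim\rho$ for $\rho\ge1$. Define
\[
Y(\rho,\tau)=\sup_{t\le\tau}\int_{B_\rho}|v|^2dx+\int_0^\tau\!\!\int_{B_\rho}|Du|^pdxdt,\qquad\Psi(\tau)=\sup_{\rho\ge1}\rho^{-n-1}Y(\rho,\tau).
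\]
The function $\Psi$ is finite and continuous because $u$ is an energy solution. Use \eqref{test} with $\Phi(u)=|v|^2/2$ and the $p$-th power of a cutoff. Young's inequality and \eqref{ehr} yield
\begin{align*}
Y(\rho,\tau)&\lesssim\rho^{n+1}+\rho^{-p}\int_0^\tau\!\!\int_{B_{2\rho}}|v|^pdxdt\\
&\lesssim\rho^{n+1}\big(1+\epsilon\Psi(\tau)\big)+C_\epsilon\tau\rho^{n-p}\big(\rho\Psi(\tau)\big)^{p/2}.
\end{align*}
For small $\epsilon$ this gives $\Psi(\tau)\le C_0+C_1\tau\Psi(\tau)^{p/2}$, and in particular $\Psi(0)\le C_0$. By continuity, $\Psi(\tau_0)\le2C_0$ for some $\tau_0$ depending only on the data.
\end{proof}

\begin{lemma}\label{max}
Let the system be diagonal. Take $r=1$ if $p>2n/(n+1)$, and any $r\in(q_0,2)$ otherwise. Then
\begin{equation*}
|u(x,t)|\lesssim(M|f|^r)(x)^{1/r}\quad\text{for a.e. }(x,t).
\end{equation*}
\end{lemma}

\begin{proof}
{\bf Step 1.} \emph{A normalized estimate.} Suppose that $\av{|f|^r}{B_\rho}\le1$ for all $\rho\ge1$, and write $W=(1+|u|^2)^{1/2}$. If $r>1$, put $\Phi=W^r$ and $\beta=r$. If $r=1$, put $\Phi=2W-W^{1-\eta}$ and $\beta=1-\eta$, where $\eta>0$ is small. Computing the radial and tangential eigenvalues of $\Phi''$, we find in both cases
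\[
W^r\le\Phi\le2W^r,\qquad|\Phi'|\lesssim W^{r-1},\qquad\Phi''\gtrsim W^{\beta-2}\mathrm{Id}.
\]
Define
\[
Y(\rho,\tau)=\sup_{t\le\tau}\int_{B_\rho}W^rdx+\int_0^\tau\!\!\int_{B_\rho}W^{\beta-2}|Du|^pdxdt,\qquad\Psi(\tau)=\sup_{\rho\ge1}\rho^{-n}Y(\rho,\tau).
\]
Again $\Psi$ is finite and continuous. From \eqref{test}, \eqref{diag} and Young's inequality,
\begin{equation}\label{Y}
Y(\rho,\tau)\lesssim\rho^n+\rho^{-p}\int_0^\tau\!\!\int_{B_{2\rho}}W^bdxdt,
\end{equation}
where $b=r+p-2$ if $r>1$, and $b=(1+\eta)(p-1)$ if $r=1$.

If $p<2$, then $b\le r$ for small $\eta$, and \eqref{Y} gives $\Psi\lesssim1+\tau\Psi$.

If $p\ge2$, then $r=1$. Choose $\eta<\min\{1/n,1/p\}$ and let $V=W^{(p-1-\eta)/p}$. Then
\[
V\le W,\qquad|DV|^p\le W^{\beta-2}|Du|^p,\qquad W^b=V^pW^{p\eta}.
\]
H\"older's inequality and \eqref{ehr} with $s=p/(1-p\eta)$ give
\[
\rho^{-p}\int_0^\tau\!\!\int_{B_{2\rho}}W^bdxdt\lesssim\rho^n\Psi^{p\eta}\big(\epsilon\Psi+C_\epsilon\tau\Psi^p\big).
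\]
Hence $\Psi\le C_0+C_1\Psi^{p\eta}(\epsilon\Psi+C_\epsilon\tau\Psi^p)$. Choose first $\epsilon$ and then $\tau_1$ so that the last term is less than $C_0$ whenever $\Psi\le2C_0$ and $\tau\le\tau_1$.

In both cases, continuity gives $\tau_1>0$ with $\Psi(\tau_1)\lesssim1$. When $p\ge2$ we also obtain $\int_0^{\tau_1}\int_{B_1}W^bdxdt\lesssim1$, with $b\ge p-1$. Lemma \ref{Blem} now shows that $|u|\lesssim1$ in $B_{1/2}\times(\tau_1/2,\tau_1)$.

\noindent{\bf Step 2.} \emph{Rescaling.} Let $(x,t)$ be a Lebesgue point of $u$, and let $m>(M|f|^r)(x)^{1/r}$. Choose $R$ so that $t=\frac34\tau_1R^pm^{2-p}$. Step 1 applied to the function in \eqref{scale}, with $x_0=x$, gives $|u(x,t)|\lesssim m$.
\end{proof}

\begin{prop}\label{small}
If the system is diagonal, then $\|\G\|_{L^q}\lesssim\|f\|_{L^q}$ for $q_0<q<2$. If also $p>2n/(n+1)$, then $|\{\G>s\}|\lesssim s^{-1}\|f\|_{L^1}$ for all $s>0$.
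\end{prop}

\begin{proof}
Take $r<q$ in Lemma \ref{max}, and let $U=C(M|f|^r)^{1/r}$ be the resulting majorant of $|u|$. For almost every $x$ with $U(x)\le s$, the integral defining $\G(x)$ involves only points where $|u|\le s$. By Chebyshev's inequality and \eqref{trunc},
\[
|\{\G>s\}|\le|\{U>s\}|+Cs^{-2}\int\min\{|f|^2,s|f|\}dx.
\]
For $r=1$ this gives the weak bound. For the strong bound, multiply by $s^{q-1}$ and integrate. Then use the maximal theorem and the identity
\[
\int_0^\infty s^{q-3}\min\{a^2,sa\}ds=\Big(\frac1{q-1}+\frac1{2-q}\Big)a^q.\qedhere
\]
\end{proof}

\section{Higher integrability up to the initial time}\label{S4}

\subsection{Intrinsic levels and radii}

Let $K_r(x)=r(r+|x|)^{-n-1}$, and define
\[
H_j(x,\lambda)=\lambda^{-p}\big(K_{r_j(\lambda)}*e_j\big)(x),\qquad\lambda>0.
\]
For $s\ge1$ we have $K_{sr}\le sK_r$ and $K_{r/s}\le s^nK_r$. Since $r_j(s\lambda)=s^{(p-2)/2}r_j(\lambda)$, it follows that
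\begin{equation}\label{mono}
H_j(x,s\lambda)\le s^{-\delta}H_j(x,\lambda),\qquad\delta=\min\Big\{\frac{p+2}2,\;p-\frac{n(2-p)}2\Big\}>0.
\end{equation}
As $H_j(x,\cdot)$ is positive and continuous, there is a unique $\lambda_j(x)>0$ with $H_j(x,\lambda_j(x))=1$. Put $\rho_j(x)=r_j(\lambda_j(x))$, so that
\begin{equation}\label{def}
\lambda_j(x)^p=\int K_{\rho_j(x)}(x-y)e_j(y)dy.
\end{equation}
These definitions are compatible with the scaling \eqref{scale}.

\begin{lemma}\label{slow}
If $|x-y|\le\rho_j(x)$ or $|x-y|\le\rho_j(y)$, then $\lambda_j(x)$ is comparable to $\lambda_j(y)$, and $\rho_j(x)$ is comparable to $\rho_j(y)$. Moreover, for every $y$,
\begin{equation}\label{ker}
\int K_{\rho_j(x)}(x-y)dx\lesssim1,\qquad\int\rho_j(x)^{-n}\mathbf 1_{\{|x-y|<\rho_j(x)\}}dx\gtrsim1.
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $j$. Let $d=|x-y|$ and $E=1+d/\rho(x)$. For every $z$, the ratio of $K_{\rho(x)}(y-z)$ to $K_{\rho(x)}(x-z)$ lies between $E^{-n-1}$ and $E^{n+1}$. So does $H(y,\lambda(x))$. By \eqref{mono},
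\[
\Big(\frac{\lambda(x)}{\lambda(y)}\Big)^{\pm1}\le E^{(n+1)/\delta},\qquad\Big(\frac{\rho(x)}{\rho(y)}\Big)^{\pm1}\le E^b,\qquad b=\frac{(n+1)|p-2|}{2\delta}.
\]
Together with the same bounds for $x$ and $y$ interchanged, this proves the first assertion. The second inequality in \eqref{ker} follows by integrating over $d<c\rho(y)$, with $c$ small.

The region $d\le\rho(y)$ contributes a bounded amount to the first integral in \eqref{ker}. For $d>\rho(y)$ we claim that
\[
\rho(x)\lesssim\rho(y)^\kappa d^{1-\kappa},\qquad\kappa=\frac1{1+b}.
\]
If $\rho(x)\ge d$, this follows from $\rho(x)\lesssim\rho(y)$. If $\rho(x)<d$, it follows from $\rho(x)\le\rho(y)(2d/\rho(x))^b$. Hence $K_{\rho(x)}(x-y)\lesssim\rho(y)^\kappa d^{-n-\kappa}$, whose integral over $d>\rho(y)$ is bounded.
\end{proof}

\subsection{The Carleson estimate}

Define a measure $\mu$ on $\R^n\times(0,\infty)$ by
\[
\int F\,d\mu=\sum_jt_j\int F(x,\rho_j(x))\lambda_j(x)^pdx.
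\]
Its second variable is a length. Very different times can contribute to the same length.

\begin{prop}\label{carl}
Let $B$ be a ball of radius $R$, and let $m>0$ satisfy $m\ge m_B$. Then
\begin{equation}\label{late}
t_j\lambda_j(x)^p\lesssim m^2\quad\text{if }x\in B\text{ and }t_j\ge R^pm^{2-p},
\end{equation}
and
\begin{equation}\label{C}
\mu(B\times(0,R])\lesssim m^2|B|.
\end{equation}
\end{prop}

\begin{proof}
By scaling, assume $B=B_1$ and $m=1$.

\noindent{\bf Step 1.} \emph{Late times.} Let $t_j\ge1$ and $x\in B_1$. The level $\lambda=t_j^{-1/p}$ has radius $r=r_j(\lambda)=t_j^{1/p}\ge1$. Applying Lemma \ref{loc} on the balls $B_{2^kr}$, we get
\[
H_j(x,t_j^{-1/p})\le\int_0^{8t_j}\!\!\int K_r(x-y)|Du|^pdydt\lesssim r^{-n}\sum_{k\ge0}2^{-k(n+1)}(2^kr)^n\lesssim1.
\]
Then \eqref{mono} gives \eqref{late}.

We next sum over those $j$ with $t_j\ge1$ and $\rho_j(x)\le1$. If $p>2$, the condition $\rho_j(x)\le1$ means that $t_j\lambda_j(x)^p\le t_j^{-2/(p-2)}$, which is summable. If $p\le2$, then \eqref{late} gives $\rho_j(x)^2=t_j\lambda_j(x)^{p-2}\gtrsim t_j^{2/p}$. In that case only boundedly many indices occur, and each contributes a bounded amount by \eqref{late}.

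\noindent{\bf Step 2.} \emph{Early times.} For every $y$,
\[
\int_{B_1\cap\{\rho_j\le1\}}K_{\rho_j(x)}(x-y)dx\lesssim(1+|y|)^{-n-1}.
\]
For $|y|\le2$ this follows from \eqref{ker}, and for $|y|>2$ from the formula for $K_r$. Hence, by \eqref{def} and Lemma \ref{loc},
\[
\sum_{t_j<1}t_j\int_{B_1\cap\{\rho_j\le1\}}\lambda_j^pdx\lesssim\int_0^8\!\!\int\frac{|Du|^p}{(1+|y|)^{n+1}}dydt\lesssim1.
\]
The two steps prove \eqref{C}.
\end{proof}

\begin{lemma}\label{emb}
Let $\sigma\ge1$ and $0<R_0\le\infty$, and let $\varphi\ge0$ be bounded with compact support. Then
\[
\int_{\{r\le R_0\}}\av{\varphi^\sigma}{B_r(x)}^{1/\sigma}d\mu(x,r)\lesssim\int_{\{\operatorname{dist}(\cdot,\operatorname{supp}\varphi)\le2R_0\}}(f^\sharp)^2(M\varphi^\sigma)^{1/\sigma}dx.
\]
\end{lemma}

\begin{proof}
Fix $s>0$, and consider the balls $B_r(x)$ with $r\le R_0$ and $\av{\varphi^\sigma}{B_r(x)}>s^\sigma$. Their radii are bounded. By Vitali's lemma there is a disjoint subfamily $\{B_i\}$, with radii $R_i$, such that every corresponding pair $(x,r)$ lies in some set $5B_i\times(0,5R_i]$. Since $m_{5B_i}\le f^\sharp$ on $B_i$, \eqref{C} bounds the $\mu$-measure of these pairs by $C\sum_i\int_{B_i}(f^\sharp)^2dx$. Each $B_i$ meets $\operatorname{supp}\varphi$ and is contained in $\{M\varphi^\sigma>s^\sigma\}$. Integration in $s$ completes the proof.
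\end{proof}

\subsection{The upper bound for $q>2$}

\begin{prop}\label{large}
Let $\sigma=1$ if $A=A_p$. Otherwise let $\sigma=\gamma/(\gamma-p)$, with $\gamma$ from Lemma \ref{KLlem}. For every measurable $\varphi\ge0$,
\begin{equation}\label{weight}
\int\G^2\varphi\,dx\lesssim\int(f^\sharp)^2(M\varphi^\sigma)^{1/\sigma}dx.
\end{equation}
Consequently, $\|\G\|_{L^q}\lesssim\|f\|_{L^q}$ for $2<q<\infty$ if $A=A_p$, and for $2<q<2\gamma/p$ in general.
\end{prop}

\begin{proof}
We may assume that $\varphi$ is bounded with compact support. Let $g_j=\int_{I_j}|Du|^pdt$, so that $\G^2\le\sum_jg_j$. We claim that for every $x$, with $B=B_{\rho_j(x)}(x)$,
\begin{equation}\label{hol}
\av{g_j\varphi}{B}\lesssim t_j\lambda_j(x)^p\av{\varphi^\sigma}{B}^{1/\sigma}.
\end{equation}

By \eqref{def}, $\av{e_j}{2B}\lesssim\lambda_j(x)^p$. Lemma \ref{KLlem}, rescaled at the level $\lambda_j(x)$, therefore gives $\av{g_j^{\gamma/p}}{B}^{p/\gamma}\lesssim t_j\lambda_j(x)^p$. In the general case, \eqref{hol} follows by H\"older's inequality.

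If $A=A_p$, we use Lemma \ref{thick} with $\theta=1$. It shows that $H_j(y,|Du(y,t)|)\gtrsim1$ whenever $t\in I_j$ and $Du(y,t)\ne0$. By \eqref{mono}, $|Du(y,t)|\lesssim\lambda_j(y)$, and so
\begin{equation}\label{point}
g_j(y)\lesssim t_j\lambda_j(y)^p.
\end{equation}
Lemma \ref{slow} now gives \eqref{hol} with $\sigma=1$.

Using the second inequality in \eqref{ker}, Fubini's theorem and \eqref{hol}, we obtain
\[
\int\G^2\varphi\,dy\lesssim\sum_j\int\av{g_j\varphi}{B_{\rho_j(x)}(x)}dx\lesssim\int\av{\varphi^\sigma}{B_r(x)}^{1/\sigma}d\mu(x,r).
\]
Thus \eqref{weight} follows from Lemma \ref{emb}. In the stated ranges of $q$ we have $(q/2)'>\sigma$. Take the supremum over $\|\varphi\|_{L^{(q/2)'}}\le1$ and apply the maximal theorem to get $\|\G\|_{L^q}\lesssim\|f^\sharp\|_{L^q}\lesssim\|f\|_{L^q}$.
\end{proof}

\section{Recovering the initial datum from the dissipation}\label{S5}

Fix $\psi\in C_c^\infty(B_1)$ such that $\int\psi=0$ and $\widehat\psi\ne0$ on $\{\frac12\le|\xi|\le2\}$. For example, one may take the Laplacian of a bump function with small support. Write $\psi_\rho=\rho^{-n}\psi(\cdot/\rho)$ and
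\[
Sf=\bigg(\sum_{k\in\mathbb Z}|\psi_{2^k}*f|^2\bigg)^{1/2}.
\]
For $f\in L^2$ and $1<q<\infty$, the linear Littlewood--Paley inequality states that
\begin{equation}\label{LP}
\|f\|_{L^q}\lesssim\|Sf\|_{L^q};
\end{equation}
it follows from Calder\'on's reproducing formula and duality, see \cite[Chapter 6]{Gr}. We shall bound $Sf$ pointwise in terms of the nonlinear flow.

\begin{prop}\label{low}
Assume one of the following:

$(a)$ $p>1$, $A$ satisfies \eqref{S}, and $\theta=\max\{1/p,1/p'\}$;

$(b)$ $p>2n/(n+2)$, $A=A_p$, and $q_0/2<\theta<1$.

\noindent Then for every $x$,
\begin{equation}\label{Sf}
Sf(x)^2\lesssim\sum_jt_j(Me_j^\theta)(x)^{1/\theta}.
\end{equation}
\end{prop}

\begin{proof}
Fix $x$ at which the right-hand side is finite, and set
\[
\Lambda_j=(Me_j^\theta)(x)^{1/(p\theta)},\qquad R_j=r_j(\Lambda_j),\qquad a_j=\Lambda_jR_j.
\]
Since $a_j^2=t_j\Lambda_j^p$, we must prove that $Sf(x)^2\lesssim\sum_ja_j^2$.

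\noindent{\bf Step 1.} \emph{Decomposition of the datum.} Let $u_j$ be the time average of $u$ over $(t_j,2t_j)$, and let $d_j=u_j-u_{j+1}$. As $j\to-\infty$, $u_j\to f$ in $L^2$. As $j\to\infty$, the functions $u_j$ stay bounded in $L^2$ and $\|Du_j\|_{L^p}\to0$, so $u_j\rightharpoonup0$. Hence
\begin{equation}\label{dec}
\psi_\rho*f(x)=\sum_j\psi_\rho*d_j(x).
\end{equation}
Integrating the equation in time, we can write $d_j=\operatorname{div}F_j$, where
\[
|F_j|\lesssim\int_{I_j}|Du|^{p-1}dt,\qquad|Dd_j|\lesssim\frac1{t_j}\int_{I_j}|Du|dt.
\]
Poincar\'e's inequality and an integration by parts give, respectively,
\begin{equation}\label{two}
|\psi_\rho*d_j(x)|\lesssim\rho\av{|Dd_j|}{B_\rho(x)},\qquad|\psi_\rho*d_j(x)|\lesssim\rho^{-1}\av{|F_j|}{B_\rho(x)}.
\end{equation}

\noindent{\bf Step 2.} \emph{Frequency localization.} We claim that for some $\alpha>0$,
\begin{equation}\label{freq}
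|\psi_\rho*d_j(x)|\lesssim a_j\min\{\rho/R_j,R_j/\rho\}^\alpha\quad\text{for all }\rho>0.
\end{equation}
Note that $t_j\Lambda_j^{p-1}=a_jR_j$. In case $(a)$, H\"older's inequality gives $|Dd_j|\lesssim e_j^{1/p}$ and $|F_j|\lesssim t_je_j^{1/p'}$. The means of these functions over $B_\rho(x)$ are at most $C\Lambda_j$ and $Ct_j\Lambda_j^{p-1}$. So \eqref{two} yields \eqref{freq} with $\alpha=1$.

In case $(b)$, let $y\in B_\rho(x)$, $t\in I_j$ and $\lambda=|Du(y,t)|>0$. By \eqref{th},
\[
\lambda^{p\theta}\lesssim\Lambda_j^{p\theta}\big(1+\rho/r_j(\lambda)\big)^n.
\]
Since $r_j(\lambda)=R_j(\lambda/\Lambda_j)^{(p-2)/2}$, this implies
\begin{equation}\label{peetre}
\sup_{B_\rho(x)\times I_j}|Du|\lesssim\Lambda_j\max\{1,\rho/R_j\}^{n/\omega},\qquad\omega=p\theta+\frac{n(p-2)}2>0.
\end{equation}
For $\rho\le R_j$, \eqref{freq} follows from \eqref{peetre} and the first bound in \eqref{two}.

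Let $\rho>R_j$. If $\theta\ge1/p'$, we argue as in case $(a)$. If $\theta<1/p'$, then on $B_\rho(x)$,
\[
|F_j|\lesssim t_j\bigg(\frac1{t_j}\int_{I_j}|Du|^pdt\bigg)^{1/p'}\lesssim t_je_j^\theta\sup_{B_\rho(x)\times I_j}|Du|^{p-1-p\theta}.
\]
The second bound in \eqref{two}, combined with \eqref{peetre}, gives
\[
|\psi_\rho*d_j(x)|\lesssim a_j(R_j/\rho)^{1-n(p-1-p\theta)/\omega}.
\]
The exponent is positive exactly when $\theta>n/(2n+2)$, which holds because $\theta>1/2$. This proves \eqref{freq}.

\noindent{\bf Step 3.} \emph{Summation.} For $i\in\mathbb Z$, let $J_i=\{j:2^i\le R_j<2^{i+1}\}$ and $b_i=\sum_{j\in J_i}a_j$. If $p=2$, then $J_i$ has at most two elements. If $p\ne2$, we use the identity
\[
a_j^{p-2}=R_j^pt_j^{-1}.
\]
It shows that for $j\in J_i$, the number $a_j$ is comparable to $2^{(ip-j)/(p-2)}$, which is a geometric sequence in $j$. In both cases $b_i\lesssim\sup_{j\in J_i}a_j$, and so $\sum_ib_i^2\lesssim\sum_ja_j^2$.

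By \eqref{dec} and \eqref{freq},
\[
|\psi_{2^k}*f(x)|\lesssim\sum_i2^{-\alpha|k-i|}b_i.
\]
Young's inequality for sequences now gives \eqref{Sf}.
\end{proof}

We are now able to prove the first two theorems.

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
The upper bounds follow from Lemma \ref{glob} for $q=2$, from Proposition \ref{small} for $q<2$, and from Proposition \ref{large} for $q>2$. In Theorem \ref{T2} we may take $\varepsilon=2(\gamma-p)/p$.

For the lower bound in Theorem \ref{T2}, take $\theta$ as in Proposition \ref{low}$(a)$. For Theorem \ref{T1}, choose $q_0/2<\theta<\min\{1,q/2\}$. In either case $1/\theta>1$ and $q/(2\theta)>1$, so $M$ is bounded on $L^{q/(2\theta)}(\R^n;\ell^{1/\theta})$ by the Fefferman--Stein inequality \cite{FS1}. Applying this to the functions $(t_je_j)^\theta$, and using \eqref{LP}, \eqref{Sf} and \eqref{sum}, we conclude that
\[
\|f\|_{L^q}^2\lesssim\bigg\|\sum_j\big(M(t_je_j)^\theta\big)^{1/\theta}\bigg\|_{L^{q/2}}\lesssim\bigg\|\sum_jt_je_j\bigg\|_{L^{q/2}}=4\|\G\|_{L^q}^2.\qedhere
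\]
\end{proof}

\section{Endpoint estimates and a counterexample}\label{S6}

\begin{proof}[Proof of Theorem \ref{T3}]
Part $(i)$ is contained in Proposition \ref{small}. We prove $(ii)$.

\noindent{\bf Step 1.} \emph{Exponential integrability.} By scaling, assume $B=B_1$ and $m=1$, so that $f^\sharp\le1$. Applying \eqref{late} on small balls gives $t_j\lambda_j(x)^p\lesssim1$ for all $j$ and $x$. By \eqref{point},
\[
\int_0^1|Du(x,t)|^pdt\lesssim\sum_{t_j<1}t_j\lambda_j(x)^p.
\]
The terms with $\rho_j(x)>1$ have a bounded sum. Indeed, if $p\ge2$, then $\rho_j(x)^2\lesssim t_j^{2/p}$, so there are boundedly many such terms. If $p<2$, then $\rho_j(x)>1$ means that $t_j\lambda_j(x)^p<t_j^{2/(2-p)}$.

It remains to estimate
\[
Z=\sum_jt_j\lambda_j^p\mathbf 1_{\{\rho_j\le1\}}.
\]
Let $\varphi\ge0$ be bounded and supported in $\overline B_1$, and let $k\ge2$. By Lemma \ref{slow}, there is $R_0\lesssim1$ such that
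\[
\int Z\varphi\,dx\lesssim\int_{\{r\le R_0\}}\av{\varphi}{B_r(x)}d\mu(x,r).
\]
By Lemma \ref{emb}, the right-hand side is at most
\[
C\int_{B_{1+2R_0}}M\varphi\,dx\le Ck\|\varphi\|_{L^{k'}},
\]
with $C$ independent of $k$. Thus $\|Z\|_{L^k(B_1)}\le Ck$ for all $k\ge2$. Expanding the exponential proves \eqref{exp}.

\noindent{\bf Step 2.} \emph{The converse.} By scaling, it suffices to show that $\int_0^1\int_{B_2}|Du|^pdxdt\lesssim1$ implies $\int_{B_1}|f-c_0|^2dx\lesssim1$ for some $c_0\in\R^N$.

Take a cutoff $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Put $c_t=\int u(\cdot,t)\zeta\,dx/\int\zeta\,dx$. The equation gives $|c_t-c_0|\lesssim1$ for $t\le1$. By Poincar\'e's inequality,
\[
\int_0^1\!\!\int_{B_2}|u-c_0|^pdxdt\lesssim1.
\]
Since $W^{1,p}(B_2)$ embeds in $L^2(B_2)$, there is also $\tau\in(0,1)$ with $\|u(\cdot,\tau)-c_0\|_{L^2(B_2)}\lesssim1$. Now \eqref{test} with $\Phi(y)=|y-c_0|^2/2$ gives
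\[
\frac12\int|f-c_0|^2\zeta\,dx=\frac12\int|u(\cdot,\tau)-c_0|^2\zeta\,dx+\int_0^\tau\!\!\int A_p(Du):D\big((u-c_0)\zeta\big)dxdt\lesssim1.\qedhere
\]
\end{proof}

Finally, we show that the upper bound in \eqref{main} fails at $q=1$.

\begin{prop}\label{bar}
Let $p>2n/(n+1)$, $N=1$ and $A=A_p$. There is $f\in L^1(\R^n)\cap L^\infty(\R^n)$ for which $\G\notin L^1(\R^n)$.
\end{prop}

\begin{proof}
Let $\kappa=n(p-2)+p>0$, and let $\mathcal B(x,t)=t^{-n/\kappa}\Theta(|x|t^{-1/\kappa})$ be a Barenblatt solution. Then $u(x,t)=\mathcal B(x,t+1)$ is an energy solution with datum in $L^1\cap L^\infty$. Substituting $t+1=|x|^\kappa s$ and using $p(n+1)-\kappa=2n$, we find, for any unit vector $e$,
\[
\G(x)^2=|x|^{-2n}\int_{|x|^{-\kappa}}^\infty|D\mathcal B(e,s)|^pds.
\]
Hence $\G(x)\ge c|x|^{-n}$ for large $|x|$.
\end{proof}

\end{document}
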